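\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }%
  {\thmnumber{#2. }\thmname{#1}.}
\theoremstyle{numfirst}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\title{Counting polynomials, necklaces, and effective classes}
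\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which integer polynomials count the points of a variety over a finite field,
and which count the points of a scheme over $\bZ$. The only obstruction is that the predicted
numbers of closed points be nonnegative. This remains true if the scheme is required to be smooth
and, for monic polynomials of degree at least two, to have geometrically connected fibers. For
proper varieties there is exactly one further obstruction: they must have a rational point. We
also classify the zeta functions of Artin--Tate type, and we show that every nonnegative additive
invariant of varieties over a finite field is a weighted count of closed points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A variety over the finite field $\bF_q$ has \emph{counting polynomial} $P\in\bZ[T]$ if it has
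exactly $P(q^n)$ points over $\bF_{q^n}$, for every $n\geq 1$. For a scheme of finite type over
$\bZ$, we ask that there be $P(q)$ points over every finite field $\bF_q$. Here are some familiar
examples:
\begin{align*}
  \bP^d &: \quad T^d+\cdots+T+1, \\
  \mathrm{GL}_2 &: \quad (T^2-1)(T^2-T), \\
  M_{0,5} &: \quad (T-2)(T-3).
\end{align*}
Split toric varieties, flag varieties, and many moduli spaces give others.

A good deal is known about what the polynomial says about the variety. By a theorem of
Katz~\cite{Katz}, the counting polynomial of a separated scheme over $\bZ$ gives the
$E$-polynomial of its complex fiber. In the smooth and proper case, van den Bogaart and
Edixhoven~\cite{BE} showed that it determines the cohomology. Katz and Rodriguez
Villegas~\cite{KRV} have recently shown by examples that it says much less in general. In this
paper we consider the inverse problem. Which polynomials occur?

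There is an evident obstruction. If a variety over $\bF_q$ has counting polynomial $P$, then by
M\"obius inversion the number of its closed points of degree $n$ is
$$
  b_n(P,q)=\frac{1}{n}\sum_{m\mid n}\mu(n/m)\,P(q^m).
$$
These numbers are integers for every $P$; when $P=T$, they count aperiodic necklaces. But they can
be negative. For instance $(T-4)^2$ takes no negative values, yet $b_2((T-4)^2,2)=-2$. Let us say
that $P$ is \emph{admissible at $q$} if $b_n(P,q)\geq 0$ for all $n\geq 1$. For any given $P$,
this is a finite check, even if we ask it at all primes at once. See~(\ref{sub:finite}).

\begin{thmA}
Let $P$ be a polynomial in $\bZ[T]$.
\begin{enumerate}
\item It is the counting polynomial of a variety over $\bF_q$ if and only if it is admissible
at $q$.
\item It is the counting polynomial of a scheme of finite type over $\bZ$ if and only if it is
admissible at every prime.
\end{enumerate}
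In both cases the scheme can be taken to be smooth and quasi-projective over the base. If $P$ is
monic of degree at least $2$, its fibers can moreover be taken to be geometrically connected and
rational.
\end{thmA}

So, for example, there is a smooth family of connected surfaces over $\bZ$ with exactly
$q^2+10^6$ points over every finite field $\bF_q$.

Thus smoothness costs nothing. Properness does cost something, even when arbitrary singularities
are allowed.

\begin{thmB}
A nonzero polynomial $P\in\bZ[T]$ is the counting polynomial of a proper variety over $\bF_q$ if
and only if it is admissible at $q$ and $P(q)\geq 1$. The variety can be taken to be projective
and, if $P$ is monic of degree at least $2$, geometrically integral.
\end{thmB}

Over $\bF_2$, then, $T^2-3$ counts the points of an integral projective surface, while $T^2-4$
counts those of a smooth surface but of no proper one.

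Counting polynomials correspond to zeta functions whose zeros and poles are powers of $q$. If we
allow roots of unity as well, a second condition appears.

\begin{thmC}
Let $c_{j,e}$, for $j\geq 0$ and $e\geq 1$, be integers which are almost all zero, and write
$$
  \prod_{j,e}\,(1-q^{je}t^e)^{-c_{j,e}}=\prod_{n\geq 1}(1-t^n)^{-b_n}.
$$
This series is the zeta function of a variety over $\bF_q$ if and only if
\begin{enumerate}
\item $b_n\geq 0$ for all $n$, and
\item whenever $c_{j,e}<0$, there are $j'>j$ and $e'\mid e$ such that $c_{j',e'}>0$.
\end{enumerate}
\end{thmC}

The constructions take place in the Grothendieck ring $K_0$ of varieties over $\bF_q$, and they
are not limited to polynomials. In~(\ref{thm:cone}), (\ref{thm:smooth}),
and~(\ref{thm:projective}), the terms of lower dimension can be arbitrary virtual varieties. This
gives enough effective classes to determine the dual of the effective cone.

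\begin{thmD}
The additive maps $K_0\to\bR$ which are nonnegative on all varieties are exactly the maps
$$
  [X]\longmapsto\sum_{x}c_{\deg x},
$$
where $x$ runs over the closed points of $X$, and where $c_1,c_2,\dots$ are nonnegative real
numbers such that $\sum_n c_nq^{dn}$ converges for every $d$.
\end{thmD}

Ellenberg and Larsen~\cite{EL} proved that every nonnegative \emph{ring} homomorphism
$K_0\to\bR$ counts points over some finite extension. Theorem D removes the assumption of
multiplicativity, and it gives back their theorem in a few lines.

The closest relative of theorems A--C that I know of is in symbolic dynamics. Boyle and
Handelman~\cite{BH} conjectured, and Kim, Ormes, and Roush~\cite{KOR} proved, that a Perron
condition together with the nonnegativity of the orbit counts characterizes the zeta functions of
mixing shifts of finite type. For varieties, Poonen's sieve~\cite{Poonen} lets one prescribe any
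finite number of the $b_n$ on a smooth projective variety, but it does not control the others. I
know of no earlier answer to the inverse problem for counting polynomials, in any of the forms
above.

The existence proofs share one plan. We first produce a variety whose class is correct up to a
zero-cycle, and this involves no inequalities. Admissibility then says precisely that the
zero-cycle can be removed. With no conditions on the variety, the first step is short. Most of the
work goes into carrying it out with closed subsets only, which is what smoothness and
connectedness require, and then into doing so at all primes at once. Three of the tools are
borrowed. The substitution in~(\ref{lem:move}) is the one in Nagata's proof of Noether
normalization, the pinching in~(\ref{lem:pinch}) is a graded form of the construction studied by
Ferrand~\cite{Ferrand}, and the congruence that produces the rational point in theorem B is of the
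kind used by Esnault~\cite{Esnault}.

I should also say what is not done here. We do not characterize the counting polynomials of
varieties that are smooth and proper at the same time, nor the zeta functions of general
varieties. Section~\ref{sec:questions} has some questions in these directions.

\section*{Conventions}

We write $k=\bF_q$, and $k_n$ for its extension of degree $n$. A \emph{variety} is a reduced
separated scheme of finite type over a field. It can be reducible or empty. A \emph{subvariety} is
a locally closed subset with its reduced structure. An irreducible variety is \emph{rational} if
it is birational to an affine space over the ground field.

\section{Point counts on the Grothendieck ring}

This section fixes notation and isolates the one step at which admissibility is used.

\subsection{Effective classes}
Let $K_0=K_0(k)$ be the abelian group generated by the isomorphism classes $[X]$ of varieties over
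$k$, subject to the relations $[X]=[Y]+[X\setminus Y]$ for $Y$ closed in $X$. It is a ring under
the product of varieties. We put $\bL=[\bA^1]$ and $\eps_n=[\Spec k_n]$.

A class is \emph{effective} if it is the class of a variety. Sums of effective classes are
effective. A constructible subset of a variety has a well-defined class, and it is effective.

Let $F_d$ denote the subgroup generated by the varieties of dimension at most $d$, with
$F_{-1}=0$. Every element of $F_d$ is the difference of the classes of two such varieties.

\subsection{Ghost and necklace coordinates}
For a variety $X$, let $a_n(X)$ be the number of its $k_n$-points, and let $b_n(X)$ be the number
of its closed points of degree $n$. Both extend to additive maps $K_0\to\bZ$, and we have
$a_n=\sum_{m\mid n}m\,b_m$. The zeta function of $\alpha\in K_0$ is
$$
  \zeta_\alpha(t)=\exp\Big(\sum_n a_n(\alpha)\frac{t^n}{n}\Big)=\prod_n(1-t^n)^{-b_n(\alpha)}.
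$$
If we view $\zeta_\alpha$ as a big Witt vector, the $a_n$ are its ghost components and the $b_n$
are its coordinates in the necklace ring of Metropolis and Rota~\cite{MR}.

Let us call $\alpha$ \emph{admissible} if $b_n(\alpha)\geq 0$ for all $n$. Every effective class
is admissible. For a polynomial $P$, we have $a_n(P(\bL))=P(q^n)$ and $b_n(P(\bL))=b_n(P,q)$, and
so this agrees with the definition in the introduction. Observe that a nonzero admissible
polynomial has positive leading coefficient, since all the values $P(q^n)$ are nonnegative.

\subsection{Growth}
\label{sub:growth}
A variety of dimension $d$ has $O(q^{dn})$ points over $k_n$. So if $c,d\geq 1$ and
$\alpha\in c\bL^d+F_{d-1}$, then M\"obius inversion gives
$$
  n\,b_n(\alpha)=c\,q^{dn}+O(q^{(d-1/2)n}).
$$
In particular, $b_n(\alpha)>0$ for all sufficiently large $n$.

\begin{proposition}
\label{pro:zero-cycles}
Let $\alpha$ be an admissible class, and let $X$ be a variety such that $[X]-\alpha\in F_0$. Then
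$\alpha$ is the class of a variety obtained from $X$ by deleting and adjoining finitely many
closed points. If $[X]-\alpha$ is effective, no points need be adjoined.
\end{proposition}
\begin{proof}
The group $F_0$ is generated by the $\eps_n$, and $b_m(\eps_n)=\delta_{mn}$. Therefore we have
$[X]-\alpha=\sum_n r_n\eps_n$, a finite sum with $r_n=b_n(X)-b_n(\alpha)$. Since $\alpha$ is
admissible, $r_n\leq b_n(X)$. So when $r_n>0$, we can delete $r_n$ closed points of degree $n$
from $X$. When $r_n<0$, we adjoin $-r_n$ disjoint copies of $\Spec k_n$. If $[X]-\alpha$ is
effective, then all the $r_n$ are nonnegative.
\end{proof}

\subsection{Remark: admissibility is a finite condition}
\label{sub:finite}
Let $P$ have degree $d\geq 1$ and leading coefficient $c\geq 1$, and let $H$ be the sum of the
absolute values of its other coefficients. Put $Q=q^n$. Then we have
\begin{align*}
  n\,b_n(P,q)&\geq P(Q)-\sum_{m\leq n/2}|P(q^m)|
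   \geq cQ^d-HQ^{d-1}-2(c+H)Q^{d/2}\\
  &\geq Q^{d-1/2}\big(c(\sqrt{Q}-2)-3H\big).
\end{align*}
So one only has to check the pairs $(q,n)$ with $q^n<(2+3H)^2$.

On the other hand, no finite set of inequalities works for all $P$. Indeed, the polynomial
$(T-q^n-1)\prod_{m=1}^{n-1}(T-q^m)$ has $b_m=0$ for $m<n$, but $b_n<0$.

\section{Classes with a rational leading term}

We now show that affine space has room for any variety of smaller dimension, apart from finitely
many points. Theorem D will be a consequence.

\subsection{Birational models}
\label{sub:models}
Because $k$ is perfect, the function field of an irreducible variety of dimension $j$ is a simple
extension of a purely transcendental one. So the variety is birational to a closed hypersurface in
$\bA^{j+1}$. By noetherian induction, any variety of dimension at most $j$ can be partitioned into
finitely many subvarieties, each isomorphic to a subvariety of $\bA^{j+1}$.

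\begin{lemma}
\label{lem:move}
Let $H\subseteq\bA^d$ be an irreducible closed subvariety of positive dimension, and let
$Z\neq\bA^d$ be a closed subset. Then there is a $k$-automorphism $\sigma$ of $\bA^d$ such that
$\sigma(H)\not\subseteq Z$.
\end{lemma}
\begin{proof}
Let $h$ be a nonzero polynomial vanishing on $Z$, and let $\xi_1,\dots,\xi_d\in k(H)$ be the
restrictions of the coordinates. One of them, say $\xi_1$, is transcendental over $k$. So there is
a discrete valuation $v$ of $k(H)$, trivial on $k$, with $v(\xi_1)<0$. Choose an integer
$r>\deg h$ such that $r\,v(\xi_1)<v(\xi_i)$ for all $i\geq 2$, and put
$$
  \sigma(x_1,\dots,x_d)=\big(x_1,\ x_2+x_1^{r},\ \dots,\ x_d+x_1^{r^{d-1}}\big).
$$
The $i$-th component of $\sigma(\xi)$ has valuation $r^{i-1}v(\xi_1)$. All the exponents occurring
in $h$ are less than $r$, and so distinct monomials of $h$ have distinct valuations at
$\sigma(\xi)$. Hence $h(\sigma(\xi))\neq 0$.
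\end{proof}

\begin{lemma}
\label{lem:room}
If $Y$ is a variety of dimension less than $d$, then $\bL^d-[Y]$ is congruent modulo $F_0$ to an
effective class.
\end{lemma}
\begin{proof}
We claim the following, for any closed subset $Z\neq\bA^d$: after deleting a finite set $E$ of
closed points, $Y$ can be partitioned into finitely many subvarieties which embed in
$\bA^d\setminus Z$ with pairwise disjoint images. This is enough, because $\bL^d-[Y]+[E]$ is then
the class of the complement of these images.

We use noetherian induction on $Y$. If $Y$ is finite, take $E=Y$. Otherwise $Y$ has an irreducible
component of positive dimension. By~(\ref{sub:models}), it is birational to a closed subvariety
$H\subset\bA^d$, and by~(\ref{lem:move}), we can assume $H\not\subseteq Z$. So some nonempty open
subset $Y_1$ of $Y$ is isomorphic to an open subset of $H\setminus Z$. Since $\dim H<d$, we have
$Z\cup H\neq\bA^d$. Now apply the induction hypothesis to $Y\setminus Y_1$ and $Z\cup H$.
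\end{proof}

\begin{theorem}
\label{thm:cone}
Let $X$ be any variety, and let $\alpha$ be an element of $[X]+\bL^d+F_{d-1}$, for some $d\geq 0$.
Then $\alpha$ is effective if and only if it is admissible.
\end{theorem}
\begin{proof}
Write $\alpha=[X]+[Y']+(\bL^d-[Y])$, where $Y$ and $Y'$ have dimension less than $d$.
By~(\ref{lem:room}), $\alpha$ is congruent modulo $F_0$ to an effective class. If $\alpha$ is
admissible, it is therefore effective, by~(\ref{pro:zero-cycles}). The converse always holds.
\end{proof}

\subsection{Proof of theorem D}
Any sequence $(c_n)$ as in the statement defines a nonnegative additive map, because a variety of
dimension $d$ has $O(q^{dn})$ closed points of degree $n$.

Conversely, let $\varphi\colon K_0\to\bR$ be additive and nonnegative on varieties, and put
$c_n=\varphi(\eps_n)\geq 0$. Let $X$ be a variety, and choose $d\geq 1$ with $d>\dim X$. Let $X_N$
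denote the complement in $X$ of the closed points of degree at most $N$. Then we have
$$
  \varphi([X])=\sum_{n\leq N}c_nb_n(X)+\varphi([X_N]).
$$
Fix an integer $M\geq 1$. By~(\ref{sub:growth}), there is an $N_0$ such that
$b_n(\bL^d-M[X])\geq 0$ for all $n>N_0$. It follows that $\bL^d-M[X_N]$ is admissible for all
$N\geq N_0$, and hence effective, by~(\ref{thm:cone}). So we have
$$
  0\leq\varphi([X_N])\leq\varphi(\bL^d)/M\qquad\text{for }N\geq N_0.
$$
Since $M$ is arbitrary, $\varphi([X_N])$ tends to $0$, and so $\varphi([X])=\sum_nc_nb_n(X)$.
Taking $X=\bA^{d+1}$ shows that $\sum_nc_nq^{dn}$ converges. \qed

\subsection{Remark: the multiplicative case}
Suppose $\varphi$ is also a ring homomorphism. We have
$\eps_m\eps_n=\gcd(m,n)\,\eps_{\lcm(m,n)}$. So each $c_n$ is $0$ or $n$, and the set of $n$ with
$c_n=n$ contains $1$ and is closed under divisors and least common multiples. It is finite, by
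convergence, and is therefore the set of divisors of some integer $r$. Thus
$\varphi=\sum_{n\mid r}n\,b_n=a_r$. This is the theorem of Ellenberg and Larsen for finite fields.

\subsection{Counterexample: admissible classes need not be effective}
Let $E$ be an elliptic curve, and consider $2[\bP^1]-[E]$. We have $a_n=q^n+O(q^{n/2})$, and so
only finitely many of the $b_n$ can be negative. After adding a zero-cycle, we obtain an
admissible class. Its zeta function has poles of absolute value $q^{-1/2}$. But a variety with
this zeta function would be a curve, and the zeta function of a curve has no such poles. So some
hypothesis on the leading term is needed in~(\ref{thm:cone}).

\section{Zeta functions of Artin--Tate type}

\subsection{Artin--Tate classes}
Regard the affine space $\bA^j_{k_e}$ as a variety over $k$. It has $e\,q^{jn}$ points over $k_n$
if $e\mid n$, and none otherwise. So its zeta function is $(1-q^{je}t^e)^{-1}$, and the series in
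theorem C is the zeta function of
$$
  \alpha=\sum_{j,e}c_{j,e}\,[\bA^j_{k_e}].
$$
Every cyclotomic polynomial is, up to sign, a product of integer powers of the polynomials
$1-t^e$. So these series are precisely the rational functions in $\bQ(t)$ with value $1$ at $0$
whose reciprocal zeros and poles are roots of unity times nonnegative powers of $q$.

\subsection{Proof of theorem C: sufficiency}
Assume (1) and (2). To each pair $(j,e)$ with $c_{j,e}<0$, assign a pair $(j',e')$ as in (2). For
each pair $(j',e')$ with $c_{j',e'}>0$, let $Y_{j',e'}$ be the disjoint union, over the pairs
$(j,e)$ assigned to it, of $-c_{j,e}$ copies of $\bA^j_{k_e}$. This is a variety over $k_{e'}$ of
dimension less than $j'$, and we have
$$
  \alpha=\sum_{c_{j',e'}>0}\Big((c_{j',e'}-1)[\bA^{j'}_{k_{e'}}]
     +\big([\bA^{j'}_{k_{e'}}]-[Y_{j',e'}]\big)\Big).
$$
Regarding varieties over $k_{e'}$ as varieties over $k$ gives an additive map
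$K_0(k_{e'})\to K_0(k)$ which preserves $F_0$ and effectivity. So~(\ref{lem:room}), applied over
each $k_{e'}$, shows that $\alpha$ is congruent modulo $F_0$ to an effective class. By (1)
and~(\ref{pro:zero-cycles}), it is effective. \qed

\subsection{Proof of theorem C: necessity}
Suppose the series is the zeta function of a variety $X$. Then (1) is clear. For (2), partition
$X$ into smooth irreducible subvarieties $X_i$. Let $d_i$ be the dimension of $X_i$, and let
$k_{e_i}$ be its field of constants. Then $X_i$ is a geometrically irreducible variety over
$k_{e_i}$. So $a_n(X_i)=0$ when $e_i\nmid n$, and by the Lang--Weil estimate~\cite{LW}, we have
$a_n(X_i)=(e_i+o(1))q^{d_in}$ when $e_i\mid n$. Let $M$ be a common multiple of all the $e_i$ and
of all the $e$ for which some $c_{j,e}$ is nonzero.

Now suppose $c_{j_0,e_0}<0$. Let $D$ be the largest $d_i$ with $e_i\mid e_0$, or $-1$ if there is
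none. Let $\nu_e$ be the number of $i$ with $d_i=D$ and $e_i=e$. Fix a divisor $m$ of $e_0$, and
let $n$ tend to infinity subject to $n\equiv m\bmod M$. A divisor of $M$ divides $n$ if and only
if it divides $m$. Therefore we have
$$
  \sum_j\Big(\sum_{e\mid m}e\,c_{j,e}\Big)q^{jn}=a_n(X)
   =\Big(\sum_{e\mid m}e\,\nu_e+o(1)\Big)q^{Dn}.
$$
So the sum $\sum_{e\mid m}e\,c_{j,e}$ vanishes for $j>D$, and it equals $\sum_{e\mid m}e\,\nu_e$
for $j=D$. This holds for every divisor $m$ of $e_0$. By induction on $m$, it follows that for all
$e\mid e_0$ we have $c_{j,e}=0$ for $j>D$, and $c_{D,e}=\nu_e\geq 0$. Hence $j_0<D$. In
particular $D\neq -1$, and so $c_{D,e}=\nu_e>0$ for some $e\mid e_0$. \qed

\subsection{Example: the second condition does not follow from the first}
Take $c_{1,1}=3$ and $c_{1,2}=-1$, with all other exponents zero. Then $a_n$ is $3q^n$ for odd $n$
and $q^n$ for even $n$. For $n\geq 2$, we have $n\,b_n\geq q^n-6q^{n/2}$. So (1) holds when
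$q\geq 7$, but (2) fails.

\section{Smooth varieties over a finite field}

The varieties constructed so far are disjoint unions of strata of different dimensions. To get
connected smooth ones, we will start with a smooth variety which is too large and remove a closed
subset. Throughout this section and the next, we fix integers $c\geq 1$ and $d\geq 2$.

\subsection{The ambient schemes}
\label{sub:ambient}
Let $M\geq 0$ be an integer. Starting from $\bP^d_\bZ$, blow up $M$ times in succession, each time
along a section lying over the origin of $\bA^d_\bZ\subset\bP^d_\bZ$. Such sections exist because
each exceptional divisor is a copy of $\bP^{d-1}_\bZ$. Let $\overline{W}$ be the disjoint union of
the result and $c-1$ further copies of $\bP^d_\bZ$. Let $W\subset\overline{W}$ be the complement
of the $c$ hyperplanes at infinity.

The scheme $\overline{W}$ is smooth and projective over $\bZ$, and the blow-ups commute with base
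change. Over any field, $W$ has class
\begin{equation}
\label{eq:class-W}
  [W]=c\bL^d+M(\bL+\bL^2+\cdots+\bL^{d-1}).
\end{equation}
When $c=1$, the fibers of $W$ are geometrically irreducible and rational.

A closed subset of $\bA^d$ which misses the origin is isomorphic to its preimage in the first
component of $W$. In this way we will regard it as a closed subset of $W$.

\subsection{Small varieties}
Let us call a variety \emph{small} if its dimension is at most $d-1$ and its irreducible
components of dimension $d-1$ are rational. By~(\ref{sub:models}), every irreducible component of
a small variety is birational to a closed subvariety of $\bA^{d-1}$.

\begin{lemma}
\label{lem:closed}
Let $R$ be a small variety over $k$. Then there are a closed subset $Z\subset\bA^d$, with no
$k$-rational points and of dimension less than $d$, and a finite variety $E$ such that
$[R]=[Z]+[E]$.
\end{lemma}
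\begin{proof}
Consider equations $[R]=[Z]+[R']$, where $Z$ is as in the statement and $R'$ is small. There is
one with $Z=\emptyset$ and $R'=R$. Suppose $j=\dim R'$ is positive. We will find another such
equation in which $R'$ has dimension at most $j$ and has fewer components of dimension $j$. The
lemma then follows by induction.

Choose a component of $R'$ of dimension $j$, and let $H\subseteq\bA^{d-1}$ be a closed subvariety
birational to it. The $k$-rational points of $H$ form a proper closed subset. So there is a
polynomial $g$ such that $\{x\in H\mid g(x)\neq 0\}$ is nonempty, has no rational points, and is
isomorphic to an open subset $Y$ of $R'$. Then
$$
  H'=\{(x,w)\in H\times\bA^1\mid w\,g(x)=1\}
$$
is a closed subvariety of $\bA^d$ isomorphic to $Y$. By~(\ref{lem:move}), after applying an
automorphism of $\bA^d$, we can assume $H'\not\subseteq Z$. Now we have
$$
  [Z]+[R']=[Z\cup H']+[R'\setminus Y]+[H'\cap Z].
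$$
Replace $Z$ with $Z\cup H'$, and replace $R'$ with the disjoint union of $R'\setminus Y$ and
$H'\cap Z$. The intersection $H'\cap Z$ has dimension less than $j$. The components of dimension
$j$ of $R'\setminus Y$ are those of $R'$, except the one we chose. So the new $R'$ is small and
has the required property.
\end{proof}

\begin{proposition}
\label{pro:open}
Let $\alpha\in K_0(k)$ be admissible, and suppose $[W_k]-\alpha$ is the class of a small variety.
Then $\alpha$ is the class of a dense open subset of $W_k$.
\end{proposition}
\begin{proof}
By~(\ref{lem:closed}), we have $[W_k]-\alpha=[Z]+[E]$. Since $Z$ has no rational points, it misses
the origin, and so it is a closed subset of $W_k$. Its complement $X$ is dense and satisfies
$[X]-\alpha=[E]$. By~(\ref{pro:zero-cycles}), we obtain a variety of class $\alpha$ by deleting
finitely many closed points from $X$.
\end{proof}

\begin{theorem}
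\label{thm:smooth}
Let $\alpha\in c\bL^d+\bZ\,\bL^{d-1}+F_{d-2}$ be admissible. Then for all sufficiently large $M$,
it is the class of a dense open subset of $W_k$.
\end{theorem}
\begin{proof}
Write $\alpha=c\bL^d+m\bL^{d-1}+[Y]-[Y']$, where $Y$ and $Y'$ have dimension at most $d-2$.
By~(\ref{sub:models}), we have $[Y]=[Y_1]+\cdots+[Y_s]$, where the $Y_i$ are subvarieties of
$\bA^{d-1}$ of dimension at most $d-2$. By~(\ref{eq:class-W}), we then have
$$
  [W_k]-\alpha=(M-m-s)\bL^{d-1}+\sum_{i=1}^s[\bA^{d-1}\setminus Y_i]+[Y']
     +M\sum_{j=1}^{d-2}\bL^j.
$$
The constructible set $\bA^{d-1}\setminus Y_i$ is the disjoint union of a dense open subset of
$\bA^{d-1}$ and a subvariety of smaller dimension. So when $M\geq m+s$, every term on the right is
the class of a small variety, and we can apply~(\ref{pro:open}).
\end{proof}

\subsection{Proof of theorem A, part (1)}
We have seen that admissibility is necessary. Suppose $P$ is admissible at $q$. If its degree is
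at least $2$, apply~(\ref{thm:smooth}) to $P(\bL)$. Otherwise we have $P=uT+e$, with $u\geq 0$
and $uq+e\geq 0$. Then take $u$ copies of $\bA^1$, and either adjoin $e$ rational points or delete
$-e$ of them. \qed

\subsection{Counterexample: the term of dimension $d-1$ cannot be arbitrary}
Let $E$ be an elliptic curve. The class $\bL^2+[E]$ is effective, but it is not the class of a
smooth connected surface $U$. Indeed, let $\overline{U}$ be a smooth projective compactification
of $U$, with boundary $D$. Then $[\overline{U}]=\bL^2+[E]+[D]$. The zeta function of the
right-hand side has no factor of weight $3$, but it does have one of weight $1$. This contradicts
Poincar\'e duality on $\overline{U}$.

\section{Smooth schemes over $\bZ$}

Over $\bZ$, the closed subsets we remove must have the right class in every fiber, and at small
primes they will usually collide. We avoid this by choosing them to have empty fibers at those
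primes. Each of the remaining fibers can then be treated on its own.

\begin{theorem}
\label{thm:over-Z}
Let $P$ have degree $d$ and leading coefficient $c$, and suppose it is admissible at every prime.
Then for all sufficiently large $M$, there is an open subscheme $U\subseteq W$ which is dense in
every fiber and satisfies $[U_{\bF_p}]=P(\bL)$ for every prime $p$.
\end{theorem}
\begin{proof}
Put
$$
  \gamma=cT^d+M(T+\cdots+T^{d-1})-P=\sum_{j=0}^{d-1}\gamma_jT^j,
$$
and put $n_j=\gamma_j+\gamma_{j+1}+\cdots+\gamma_{d-1}$ for $0\leq j\leq d-1$. Since $d\geq 2$,
all the $n_j$ are positive when $M$ is large. We have
\begin{equation}
\label{eq:gamma}
  \gamma=n_0+\sum_{j=1}^{d-1}n_j\,(T-1)T^{j-1}.
\end{equation}
Let $s=\sum_jn_j$, and choose a list $j(1),\dots,j(s)$ in which each $j$ occurs $n_j$ times. For
$\lambda=1,\dots,s$, let $Z_\lambda$ be the closed subscheme of $\bA^d_\bZ$ defined by
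$$
  \lambda\cdot s!\cdot x_1x_2=1
$$
together with the equations
$$
  \begin{cases}
    x_i=0\ \text{ for } i>j(\lambda)+1, & \text{if } j(\lambda)\geq 1,\\
    x_2=1\ \text{ and }\ x_i=0\ \text{ for } i>2, & \text{if } j(\lambda)=0.
  \end{cases}
$$
It is disjoint from the origin, and so it is a closed subscheme of $W$. Let $U'$ be the complement
in $W$ of the union of the $Z_\lambda$.

First let $p>s$. The numbers $\lambda\cdot s!$ are distinct and nonzero modulo $p$. So the fibers
of the $Z_\lambda$ at $p$ are pairwise disjoint. The fiber of $Z_\lambda$ is a rational point if
$j(\lambda)=0$, and otherwise it is isomorphic to
$(\bA^1\setminus\{0\})\times\bA^{j(\lambda)-1}$. By~(\ref{eq:class-W}) and~(\ref{eq:gamma}), we
have $[U'_{\bF_p}]=[W_{\bF_p}]-\gamma(\bL)=P(\bL)$.

Now let $p\leq s$. Then $p$ divides $s!$, and so the fibers of all the $Z_\lambda$ at $p$ are
empty. Thus $U'_{\bF_p}=W_{\bF_p}$. The class $[W_{\bF_p}]-P(\bL)=\gamma(\bL)$ is that of a small
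variety, by~(\ref{eq:gamma}). So by~(\ref{pro:open}), there is a nowhere dense closed subset
$Z^{(p)}\subset W_{\bF_p}$ whose complement has class $P(\bL)$.

Each $Z^{(p)}$ is closed in $W$, and there are only finitely many of them. So we can take $U$ to
be the complement of their union in $U'$.
\end{proof}

\subsection{Proof of theorem A, part (2)}
Necessity follows by counting the closed points of each fiber. Suppose $P$ is admissible at every
prime. If its degree is at least $2$, then~(\ref{thm:over-Z}) gives a smooth quasi-projective
scheme with counting polynomial $P$. When $P$ is monic, its fibers are geometrically connected and
rational, by~(\ref{sub:ambient}).

Otherwise we have $P=uT+e$, with $u\geq 0$ and $2u+e\geq 0$. Take $u$ copies of $\bA^1_\bZ$. If
$e\geq 0$, adjoin $e$ copies of $\Spec\bZ$. If $e<0$, delete $-e$ of the $2u$ disjoint sections
given by $0$ and $1$. \qed

\section{Proper varieties}

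We cannot delete anything from a proper variety, but we can identify points. So we will compactify
the smooth varieties above and then collapse the boundary onto a variety with very few points of
small degree. This cannot remove the last rational point, and in the second half of the section we
will see that no other construction can.

\subsection{Cofinite subalgebras}
Let us call a graded subalgebra $B\subseteq A$ of a finitely generated graded $k$-algebra
\emph{cofinite} if $A$ is a finite $B$-module. By the Artin--Tate lemma
(\cite{AM}, proposition 7.8), $B$ is then finitely generated. The induced map
$\Proj A\to\Proj B$ is a finite surjection of projective schemes.

\begin{lemma}
\label{lem:pinch}
Let $V$ be a projective variety with homogeneous coordinate ring $A$, and let $Z\subseteq V$ be a
closed subset of dimension $j\geq 0$. Let $B$ be a cofinite subalgebra of the polynomial ring
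$k[y_0,\dots,y_j]$. Then there is a cofinite subalgebra $A'\subseteq A$ such that $\Proj A'$
contains $\Proj B$ as a closed subvariety, with complement isomorphic to $V\setminus Z$.
\end{lemma}
\begin{proof}
Let $I\subset A$ be the homogeneous ideal of $Z$. The ring $A/I$ has dimension $j+1$. By graded
Noether normalization (\cite{BrunsHerzog}, theorem 1.5.17), it is finite over a polynomial subring
on $j+1$ homogeneous elements. After replacing them with powers, we can assume they have the same
degree. Identifying them with $y_0,\dots,y_j$ makes $B$, with its grading rescaled, a cofinite
subalgebra of $A/I$.

Let $A'$ be the preimage of $B$ in $A$. It contains $I$, and so $A$ is generated as an $A'$-module
by $1$ and lifts of generators of the $B$-module $A/I$. Thus $A'$ is cofinite. The closed
subvariety of $\Proj A'$ defined by $I$ is $\Proj B$. For any homogeneous element $f\in I$, we
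have $fA\subseteq A'$ and hence $A'[1/f]=A[1/f]$. So the complement of $\Proj B$ is isomorphic to
$V\setminus Z$.
\end{proof}

\begin{lemma}
\label{lem:skeleton}
For any $j\geq 0$ and $N\geq 1$, there is a cofinite subalgebra $B_j\subseteq k[y_0,\dots,y_j]$
such that $\Proj B_j$ is the disjoint union of a rational point and, for each $i=1,\dots,j$, a
dense open subset of $\bP^i$ with no closed points of degree at most $N$.
\end{lemma}
\begin{proof}
Take $B_0=k[y_0]$. For $j\geq 1$, let $Z\subset\bP^j$ be a hypersurface containing the finitely
many closed points of degree at most $N$, and apply~(\ref{lem:pinch}) to $\bP^j$, $Z$, and
$B_{j-1}$.
\end{proof}

\begin{theorem}
\label{thm:projective}
Let $c\geq 1$ and $d\geq 2$, and let $\alpha\in c\bL^d+\bZ\,\bL^{d-1}+F_{d-2}$ be an admissible
class with $b_1(\alpha)\geq 1$. Then $\alpha$ is the class of a projective variety. If $c=1$, this
variety can be taken to be geometrically integral.
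\end{theorem}
\begin{proof}
By~(\ref{sub:growth}), there is an $N\geq 1$ such that
$$
  b_n(\alpha)\geq\sum_{i=1}^{d-1}b_n(\bP^i)\qquad\text{for all }n>N.
$$
Let $S=\Proj B_{d-1}$, where $B_{d-1}$ is as in~(\ref{lem:skeleton}). Then $b_1(S)=1$, and
$b_n(S)=0$ for $2\leq n\leq N$, and $b_n(S)\leq b_n(\alpha)$ for $n>N$. So $\alpha-[S]$ is
admissible. We also have $[S]\in\bL^{d-1}+F_{d-2}$. Therefore by~(\ref{thm:smooth}), the class
$\alpha-[S]$ is that of a dense open subset $U\subseteq W_k$, for some $M$.

The complement $Z$ of $U$ in $\overline{W}_k$ contains a hyperplane at infinity, and so it has
dimension exactly $d-1$. Applying~(\ref{lem:pinch}) to $\overline{W}_k$, $Z$, and $B_{d-1}$ gives
a projective variety $X$ with $[X]=[U]+[S]=\alpha$, together with a surjection
$\overline{W}_k\to X$. If $c=1$, then $\overline{W}_k$ is geometrically irreducible, and hence so
is $X$. It is geometrically reduced because it is reduced and $k$ is perfect.
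\end{proof}

\subsection{Quotient varieties}
\label{sub:quotients}
By a \emph{quotient variety}, we will mean a quotient $Y=\widetilde{Y}/G$ of an irreducible smooth
projective variety over $k$ by a finite group of $k$-automorphisms. Let $e$ be its dimension, and
write $H^i(Y)$ for its geometric $\ell$-adic cohomology, where $\ell\nmid q$. Then we have
$H^i(Y)=H^i(\widetilde{Y})^G$, and the trace formula reads
$$
  a_n(Y)=\sum_i(-1)^i\tr(\mathrm{Frob}^n\mid H^i(Y)).
$$
By Deligne's theorem~\cite{Deligne}, the eigenvalues of Frobenius on $H^i(Y)$ are algebraic
integers of absolute value $q^{i/2}$. Poincar\'e duality on $\widetilde{Y}$ restricts to the
$G$-invariants. So $\omega\mapsto q^e/\omega$ exchanges the eigenvalues on $H^i(Y)$ and those on
$H^{2e-i}(Y)$.

We will use de Jong's theorem on Galois alterations (\cite{deJong}, theorem 5.13 and corollary
5.15) in the following form: for any irreducible proper variety $X$ over $k$, there are a quotient
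variety $Y$ and a surjective morphism $Y\to X$ such that $k(Y)$ is a finite purely inseparable
extension of $k(X)$. Over a dense open subset of $X$, such a morphism is a universal homeomorphism
and is bijective on $k_n$-points. So $Y$ is geometrically irreducible if $X$ is, and there is a
class $\beta\in F_{e-1}$ such that
\begin{equation}
\label{eq:alteration}
  a_n(Y)=a_n(X)+a_n(\beta)\qquad\text{for all }n.
\end{equation}

\begin{lemma}
\label{lem:divisibility}
For any $\beta\in F_e$, the sequence $a_n(\beta)$ is a finite $\bZ$-linear combination of
sequences $\omega^n$, where $\omega\neq 0$ and $q^e/\omega$ is an algebraic integer.
\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=-1$ being trivial. The group $F_e$ is generated by $F_{e-1}$
and the classes of irreducible projective varieties of dimension $e$. By~(\ref{eq:alteration}) and
the induction hypothesis, it is therefore enough to consider a quotient variety of dimension $e$.
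But if $\omega$ is a Frobenius eigenvalue of such a variety, then so is $q^e/\omega$, and hence it
is an algebraic integer.
\end{proof}

\begin{theorem}
\label{thm:point}
Let $X$ be a proper variety over $k$. Suppose there are integers $c\geq 1$ and $d\geq 0$ and a
class $\beta\in F_{d-1}$ such that $a_n(X)=c\,q^{dn}+a_n(\beta)$ for all $n$. Then $X$ has a
$k$-rational point.
\end{theorem}
\begin{proof}
Let $D=\dim X$. By the Lang--Weil estimate, we have $a_n(X)=(\nu_n+o(1))q^{Dn}$, where $\nu_n$ is
the number of $D$-dimensional geometric components of $X$ defined over $k_n$. The sequence $\nu_n$
is periodic and not identically zero. So $D=d$, and $\nu_n=c$ for all $n$. Thus $X$ has exactly
$c$ irreducible components $X_1,\dots,X_c$ of dimension $d$, and each is geometrically
irreducible.

Choose quotient varieties $Y_r\to X_r$ as in~(\ref{sub:quotients}). They are geometrically
irreducible. So $H^0(Y_r)$ and $H^{2d}(Y_r)$ have dimension one, with eigenvalues $1$ and $q^d$.
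By~(\ref{eq:alteration}) and our hypothesis, there is a class $\beta'\in F_{d-1}$ such that
$$
  \sum_{r=1}^c\ \sum_{i<2d}(-1)^i\tr(\mathrm{Frob}^n\mid H^i(Y_r))=a_n(\beta')
  \qquad\text{for all }n.
$$
There is no cancellation among the eigenvalues on the left, because the absolute value of an
eigenvalue determines the degree $i$ in which it occurs. The sequences $\omega^n$, for distinct
nonzero $\omega$, are linearly independent. So by~(\ref{lem:divisibility}), the number
$q^{d-1}/\omega$ is an algebraic integer for every eigenvalue $\omega$ on $H^i(Y_1)$ with $i<2d$.

By duality, every eigenvalue on $H^i(Y_1)$ with $i>0$ is of the form
$q^d/\omega=q\cdot(q^{d-1}/\omega)$ for such an $\omega$. It is therefore $q$ times an algebraic
integer. The trace formula now gives $a_1(Y_1)\equiv 1\bmod q$. So $Y_1$ has a rational point, and
its image is a rational point of $X$.
\end{proof}

\subsection{Proof of theorem B}
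Suppose $P\neq 0$ is the counting polynomial of a proper variety. Then it is admissible, and so
its leading coefficient is positive. Hence $P(q)\geq 1$, by~(\ref{thm:point}).

Conversely, suppose $P$ is admissible and $P(q)\geq 1$. If its degree is at least $2$,
apply~(\ref{thm:projective}) to $P(\bL)$. Otherwise we have $P=uT+e$, with $u\geq 0$ and
$uq+e\geq 1$. Let $V$ be the disjoint union of $u$ copies of $\bP^1$. If $e\geq u$, adjoin $e-u$
rational points to $V$. If $e<u$, then $V$ has $u(q+1)\geq u-e+1$ rational points, and we
use~(\ref{lem:pinch}), with $j=0$ and $B=k[y_0]$, to collapse $u-e+1$ of them to a single
point. \qed

\section{Some remaining questions}
\label{sec:questions}

The varieties of theorem A are far from proper, and those of theorem B are very singular. If we
ask for both properties, then Poincar\'e duality and the hard Lefschetz theorem force the counting
polynomial to be palindromic and unimodal. I do not know what else is needed.

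\begin{question}
Which polynomials count the points of a smooth, projective, geometrically connected variety over
$\bF_q$?
\end{question}

Our smooth varieties are usually not affine, since the last step of the construction deletes a
finite set.

\begin{question}
Which polynomials count the points of a smooth, affine, geometrically connected variety over
$\bF_q$?
\end{question}

Finally, by~(\ref{pro:zero-cycles}), a class is effective if and only if it is admissible and is
effective modulo $F_0$. We have verified the second condition only when there is a rational
variety in which to embed the negative terms. The simplest case beyond this seems to be the
following.

\begin{question}
Let $A$ be an abelian surface over $\bF_q$. Is $[A]-\bL$ congruent modulo $F_0$ to an effective
class? Is this at least true for their zeta functions?
\end{question}

\end{document}
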